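\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}

\title{The Semi-Oblivious Cup Game:\\ Sharp Bounds and the Power of Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each step of the semi-oblivious cup game, an adversary pours one unit of water into $n$ cups, and a player who sees the heights only up to a factor $c>1$ takes at most one unit out of one cup. In the flushing version, the player empties that cup. Jasi\'nska, Kuszmaul, and Lee showed that the optimal backlog is $\Theta(n^{1-1/c})$ in the first game and $2^{\Theta(\sqrt{\log n})}$ in the second, and that the \textbf{greedy} algorithm attains both bounds.

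We find the exact optimal backlog of the first game for all $n$ and $c$, and prove that \textbf{greedy} attains it. The same holds for additive and more general errors. For the flushing game, we show that the backlog of \textbf{greedy} and the optimal deterministic backlog are both
\[
\frac{1+o(1)}{e}\sqrt{\frac{2\ln n}{c\ln c}}\;e^{\sqrt{2\ln c\,\ln n}}.
\]
We then give a randomized algorithm that does better. In games of polynomial length it has backlog $O(e^{\sqrt{2\ln c\,\ln n}})$ with high probability, even against an adaptive adversary, and we prove a matching lower bound. In such games, therefore, \textbf{greedy} is suboptimal by a factor of $\Theta(\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

The \defn{cup game} models a server that attends to $n$ buffers. The buffers are cups, which start empty. In every time step an \defn{adversary} splits one unit of water among them, after which a \defn{player} picks a cup and takes up to one unit from it. In the \defn{cup flushing game}, the player takes all the water in that cup. The \defn{backlog}, which the player wants to keep small, is the supremum of all heights reached during the game. These games arise in scheduling and in the deamortization of data structures; see~\cite{BFK19,Kuszmaul20} for background.

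A player who sees the true heights should follow the \defn{greedy} algorithm and pick a fullest cup. This gives backlog $\ln n+O(1)$ in both games~\cite{DS87,Adler03}. Randomization is of essentially no use against an adaptive adversary, who reaches height $\ln n$ in $n$ steps by pouring evenly into the cups that have not yet been picked.

Jasi\'nska, Kuszmaul, and Lee~\cite{JKL26} introduced the \defn{semi-oblivious} model, where a cup of height $x$ is reported to the player through an adversarial estimate in $[x,cx]$. Here \textbf{greedy} picks a cup of largest estimate. They proved that its backlog is $\Theta(n^{1-1/c})$ in the cup game and $2^{\Theta(\sqrt{\log n})}$ in the flushing game. With estimates in $[x,x+c]$, its backlog in the cup game is $(c+1)\ln n\pm O(c+1)$. They also proved lower bounds of the same forms for all randomized algorithms in games of polynomial length. To our knowledge, these are the best previous bounds.

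In the flushing game the constants in the two exponents do not match, so the upper and lower bounds are a factor of $2^{\Theta(\sqrt{\log n})}$ apart. What is the true order of the backlog? Moreover, \textbf{greedy} uses neither memory nor randomness, and both could be valuable when the state is hidden. Can a player gain anything from them?

\subsection{Our Results}

Without flushing, the player can gain nothing. We prove (Theorems~\ref{thm:cup-upper} and~\ref{thm:cup-lower}) that for all $n\ge2$ and $c>1$, \textbf{greedy} is exactly optimal, with backlog
\begin{equation}\label{eq:exact}
\frac{c^2}{c-1}\prod_{m=1}^{n-2}\frac{m+1}{m+1/c}\;-\;\frac1{c-1}.
\end{equation}
For fixed $c$, this is asymptotic to $\frac{c^2}{c-1}\Gamma(1+1/c)\,n^{1-1/c}$. The proof covers a general class of error models. For additive error $c$ it gives the exact value $1+(c+1)\sum_{m=1}^{n-1}1/m$ (Theorem~\ref{thm:additive}).

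The flushing game turns out to be governed by the \defn{deformed exponential function}
\[
\varphi(x)=\sum_{j\ge0}\frac{x^j}{j!\,c^{\,j(j-1)/2}}.
\]
For all $n\ge2$ and $c>1$, \textbf{greedy} has backlog at most $\varphi^{-1}(ecn)+1$, and every deterministic algorithm can be driven to backlog $\varphi^{-1}(n)$ in $n-1$ steps (Theorems~\ref{thm:flush-upper} and~\ref{thm:flush-lower}). For fixed $c$, both quantities equal
\begin{equation}\label{eq:det}
\frac{1+o(1)}{e}\sqrt{\frac{2\ln n}{c\ln c}}\;R,
\qquad\text{where}\qquad R=e^{\sqrt{2\ln c\,\ln n}}.
\end{equation}
This reduces the gap from $2^{\Theta(\sqrt{\log n})}$ to $1+o(1)$. Given unlimited time, the adversary forces the same backlog against randomized algorithms.

Our main algorithmic result is that randomized algorithms do better in games of polynomial length. We present the \textbf{auction} algorithm, which keeps all heights $O(R)$ for $T$ steps with probability at least $1-Te^{-R}$ (Theorem~\ref{thm:auction}). The adversary may know the entire past, including the state of the algorithm. Conversely, every algorithm can be driven to backlog $\Omega(R)$ in $n$ steps with high probability (Theorem~\ref{thm:rand-lower}). So for $n\le T\le\poly(n)$, the optimal backlog is $\Theta(R)$ with randomization and $\Theta(R\sqrt{\log n})$ without it. The optimality of \textbf{greedy} among randomized algorithms, which~\cite{JKL26} proves for such games up to a constant in the exponent, does not hold up to a constant factor. We leave the leading constant in $\Theta(R)$ open.

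\subsection{Other Related Work}

Several of our arguments sharpen those of~\cite{JKL26}. Theorem~\ref{thm:cup-upper} uses invariants on the $m$ fullest cups, a method of Dietz and Sleator~\cite{DS87} that~\cite{JKL26} adapted to estimates. Theorem~\ref{thm:flush-upper} follows the potential arguments of~\cite{BFK19,JKL26}, with a new potential. Our lower bounds take three ideas from~\cite{JKL26}: hiding a random distinguished cup behind a common estimate, simulating a deterministic player in advance, and filling a hidden random sample of cups.

Against an \emph{oblivious} adversary, randomization is known to reduce the backlog of the perfect-information games to $O(\log\log n)$~\cite{DR91,BFK19,Kuszmaul20}; see~\cite{BK21} for partially adaptive adversaries. Those algorithms rely on the adversary not knowing the heights, whereas our adversary knows them exactly. The \textbf{auction} algorithm coordinates the cups through prices, in the spirit of index policies~\cite{Whittle88}, and makes its final choice as in lottery scheduling~\cite{WW94}. Its tail bound uses the exponential-moment method of drift analysis~\cite{Hajek82}. Other recent work on cup games concerns fixed filling rates under matroid constraints~\cite{MMNS26,AMP26}.

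\section{Preliminaries}

Steps are numbered $t=1,2,\dots$, and $n\ge2$. As in~\cite{JKL26}, we write $f_i(t)$ and $g_i(t)$ for the height of cup $i$ before and after the pour of step $t$, and $g_i'(t)$ for the estimate of $g_i(t)$. The backlog is $\sup_{i,t}g_i(t)$. The player observes only the estimates. The adversary knows the algorithm and its past moves, but not its future coins. Upper bounds for \textbf{greedy} allow arbitrary tie-breaking. In asymptotic statements, $c$ is fixed and hidden constants may depend on it.

The function $\varphi$ is increasing on $[0,\infty)$, where it satisfies
\[
\varphi(0)=1,\qquad \varphi(x)\le e^x,\qquad \varphi'(x)=\varphi(x/c).
\]
The growth of solutions to this equation is classical~\cite{Mahler40,deBruijn53}. We include a proof of the estimate that we need.

\begin{fact}\label{fact:phi}
For every constant $A>0$, the value $\varphi^{-1}(An)$ is given by~\eqref{eq:det}.
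\end{fact}

\begin{proof}
Let $b=\ln c$, and write a large $x$ as $x=rc^r$. Let $u_j$ be the term of index $j$ in $\varphi(x)$. The ratio $u_{j+1}/u_j=\frac{r}{j+1}c^{r-j}$ is at least $c$ for $j<\lfloor r\rfloor$, and at most $c^{r-j}$ for $j\ge\lfloor r\rfloor$. Hence $\varphi(x)=\Theta(u_{\lfloor r\rfloor})$. With $j=\lfloor r\rfloor$, Stirling's formula gives
\begin{align*}
\ln\varphi(x)&=j\ln r+bjr-(j\ln j-j)-\tfrac b2j(j-1)+O(\ln r)\\
&=\tfrac b2\left(r+\tfrac1b+\tfrac12\right)^2+O(\ln r).
\end{align*}
If $\varphi(x)=An$, it follows that $r=\sqrt{2\ln n/b}-1/b-1/2+o(1)$. Substituting into $x=re^{br}$ proves the claim.
\end{proof}

\section{The Greedy Algorithm in the Semi-Oblivious Cup Game}

Section~\ref{sec:cup} solves the game without flushing exactly. Section~\ref{sec:flush} determines the worst-case backlog of the flushing game up to a factor of $1+o(1)$.

\subsection{The Semi-Oblivious Cup Game}\label{sec:cup}

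We work in a general error model. Fix a continuous, strictly increasing, unbounded function $\lambda:[0,\infty)\to\mathbb R$ with $\lambda(y)\le y$. An estimate $y$ is legal for a cup of height $x$ if $\lambda(y)\le x\le y$. Multiplicative error is the case $\lambda(y)=y/c$, and additive error is the case $\lambda(y)=y-c$.

For $m\ge1$ and $h\ge0$, let $F_m(h)$ be the unique solution $H$ of
\[
mH+\lambda(H)=(m+1)h+1.
\]
Then $F_m(h)>h$, and $F_m$ is increasing and $\frac{m+1}{m}$-Lipschitz. Define $h_1>\dots>h_{n-1}$ by
\[
\lambda(h_{n-1})=1,\qquad h_m=F_m(h_{m+1})\quad(1\le m\le n-2).
\]

\begin{theorem}\label{thm:cup-upper}
In the cup game with error model $\lambda$, the backlog of \textbf{greedy} is at most $h_1+1$. For multiplicative error $c$, this number equals~\eqref{eq:exact}.
\end{theorem}

The proof rests on the following invariants.

\begin{lemma}\label{lem:invariants}
At the start of every step of \textbf{greedy}, the total amount of water is at most $(n-1)h_{n-1}$, and any $m$ cups hold at most $mh_m$, for each $1\le m\le n-1$.
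\end{lemma}

\begin{proof}
The bounds hold initially. Assume that they hold at the start of step $t$, in which \textbf{greedy} selects cup $p$.

\paragraph{Case 1: $g_p(t)<1$.} Then $\lambda(g_p'(t))<1$, so $g_p'(t)<h_{n-1}$. This is the largest estimate, so every height is below $h_{n-1}$. The player empties $p$, and all the bounds follow.

\paragraph{Case 2: $g_p(t)\ge1$.} A full unit is removed, so the step does not increase the total of any set containing $p$. This preserves the bound on all $n$ cups, which implies the bound for $m=n-1$. Now take a set of $m\le n-2$ cups that excludes $p$, and let $y$ be its average height after the pour. Some cup in the set has estimate at least $y$, so $g_p(t)\ge\lambda(y)$. Applying the hypothesis to the set together with $p$ gives
\[
my+\lambda(y)\le(m+1)h_{m+1}+1.
\]
Hence $y\le h_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cup-upper}]
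Lemma~\ref{lem:invariants} gives $g_i(t)\le f_i(t)+1\le h_1+1$. When $\lambda(y)=y/c$, we have $h_{n-1}=c$, and the recurrence can be written as
\[
\Bigl(m+\frac1c\Bigr)\Bigl(h_m+\frac c{c-1}\Bigr)=(m+1)\Bigl(h_{m+1}+\frac c{c-1}\Bigr).
\]
Iterating from $h_{n-1}+\frac c{c-1}=\frac{c^2}{c-1}$ yields~\eqref{eq:exact}.
\end{proof}

No algorithm improves on this bound by any amount.

\begin{theorem}\label{thm:cup-lower}
For every $\eps\in(0,1)$, an adaptive adversary can force height $h_1+1-\eps$ with probability $1$ against any randomized algorithm. For multiplicative or additive error, this takes $\poly(n,1/\eps)$ steps with probability at least $1-ne^{-n}$.
\end{theorem}

The adversary works in stages, each of which gives up one cup to raise the others.

\begin{lemma}\label{lem:stage}
Let $A$ be a set of $m+1\ge2$ cups, and let $H$ satisfy $L:=\lambda(H)>0$. Suppose that, just after a pour, all heights in $A$ lie in $[L,H]$, and that one of the following holds:
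\begin{enumerate}
\item[(i)] $L<1$, in which case let $\eta=1-L$;
\item[(ii)] $A$ holds at least $mH+L$, in which case let $\eta=1$.
\end{enumerate}
Then, with probability $1$, the adversary can reach a position after a player's move in which $m$ cups of $A$ have a common height of at least $H$. With probability at least $1-e^{-n}$, this takes $O(n^3q)$ steps, where $q=\lceil mH/\eta\rceil+1$.
\end{lemma}

\begin{proof}
The adversary reports $H$ for every cup in $A$ and the true height for every other cup. It runs trials of $(m+1)q$ selections each. For each trial it draws a fresh uniformly random cup $z\in A$. After each selection, it spends its next unit of water in the following order.
\begin{enumerate}
\item If the selected cup is in $A$ and is now below $L$, raise it to $L$.
\item Fill the cups of $A\setminus\{z\}$ up to height $H$.
\item Fill $z$ up to height $H$.
\item Spread any remaining water evenly over $A$.
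\end{enumerate}
Part 1 needs at most one unit. If part 4 uses any water, all cups of $A$ have a common height above $H$. The adversary then reports true heights and succeeds whatever the player does. Otherwise, all heights in $A$ are again in $[L,H]$, so the estimates are legal. Condition (ii) persists because all water is poured into $A$.

Let $D\le mH$ be the amount by which the total of $A\setminus\{z\}$ falls short of $mH$, measured after each pour. A selection in $A\setminus\{z\}$ does not increase $D$, since parts 1 and 2 return the lost water. Call every other selection \emph{good}. A good selection with $D=0$ gives success.

A good selection with $D>0$ decreases $D$ by at least $\min\{D,\eta\}$. This is clear if the selected cup is outside $A$, so suppose that it is $z$. Under (i), part 1 uses at most $L$ and leaves at least $\eta$ for part 2. Under (ii), cup $z$ had height at least $L+D$. Then part 1 uses at most $\max\{0,1-D\}$ and leaves at least $\min\{D,1\}$. Thus $q$ good selections suffice for success.

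Condition on the history before the trial and on all of the player's coins. Until success is assured, the estimates do not depend on $z$. Up to that point, the player therefore follows one fixed sequence of $(m+1)q$ selections. Each selection is good for at least one value of $z$, so some value of $z$ has at least $q$ good selections. Each trial thus succeeds with conditional probability at least $1/(m+1)$, and $n(m+1)$ trials all fail with probability at most $e^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cup-lower}]
Choose $H\in[h_{n-1}-\eps/n,\,h_{n-1})$ with $L=\lambda(H)>0$, and note that $L<1$. The adversary begins by reporting true heights and keeping the cups level: it refills the cup just emptied and spreads the rest of its unit evenly. After the $t$th pour, every height is $1-(1-1/n)^t$. This is at least $L$ within $\lceil n/(1-L)\rceil$ steps. If the common height then exceeds $H$, the adversary lets the player move once. Otherwise it applies Lemma~\ref{lem:stage}(i) to all $n$ cups. Either way, it obtains $n-1$ cups with a common height of at least $H$.

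Now take $m=n-2,\dots,1$ in turn. Given $m+1$ cups of common height $h$, let $H'=F_m(h)$ and pour one unit evenly into them. Their total becomes $mH'+\lambda(H')$, so their common height lies in $[\lambda(H'),H']$. Lemma~\ref{lem:stage}(ii) produces $m$ cups with a common height of at least $F_m(h)$. By monotonicity and the Lipschitz bound, the last cup has height at least
\[
h_1-\frac\eps n\prod_{m=1}^{n-2}\frac{m+1}{m}\ge h_1-\eps.
\]
The adversary finishes by pouring a whole unit into this cup.

For multiplicative or additive error, take $H=h_{n-1}-\eps/n$, so that $1-L=\Omega(\eps/n)$. The adversary can finish early if a common height ever reaches $h_1$, so all targets are at most $2h_1+1=O(n)$. The time bound follows from a union bound over the $n-1$ stages.
\end{proof}

\subsection{The Semi-Oblivious Cup Flushing Game}\label{sec:flush}

We return to multiplicative error, and from now until Section~\ref{sec:additive} the player flushes the selected cup.

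\begin{theorem}\label{thm:flush-upper}
For all $n\ge2$ and $c>1$, the backlog of \textbf{greedy} in the flushing game is at most $\varphi^{-1}(ecn)+1$.
\end{theorem}

\begin{proof}
Define a continuous function $\psi$ by $\psi(x)=x$ on $[0,c]$ and $\psi'(x)=\psi(x/c)$ for $x\ge c$. This determines $\psi$ successively on the intervals $[c^j,c^{j+1}]$. Its derivative is $\max\{1,\psi(x/c)\}$, so $\psi$ is increasing and convex.

We claim that $\sum_i\psi(f_i(t))\le cn$ for all $t$. Let $\ell$ be the largest height after the pour of a given step. If $\ell<c$, the claim holds at the end of that step. If $\ell\ge c$, the pour raises the sum by at most $\psi'(\ell)$. The flushed cup has height at least $\ell/c$, so the flush lowers the sum by at least $\psi(\ell/c)=\psi'(\ell)$. The claim follows by induction.

Next we show that $\varphi\le e\psi$ on $[1,\infty)$. We have $\varphi(1)\le e$ and $\varphi(c)=1+c\int_0^1\varphi\le ec$. By convexity, $\varphi(x)\le ex=e\psi(x)$ on $[1,c]$. The difference $d=e\psi-\varphi$ satisfies $d'(x)=d(x/c)$ for $x\ge c$, so it stays nonnegative on each successive interval $[c^j,c^{j+1}]$.

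Hence $\varphi(f_i(t))\le ecn$ whenever $f_i(t)\ge1$, and this is trivial when $f_i(t)<1$. Finally, $g_i(t)\le f_i(t)+1$.
\end{proof}

For the lower bound, we arrange for the player to be offered, in every step, a cup whose height is exactly a $1/c$ fraction of its estimate.

\begin{theorem}\label{thm:flush-lower}
For all $n\ge2$ and $c>1$, the adversary can force height $\varphi^{-1}(n)$ within $n-1$ steps against any deterministic algorithm. Against any randomized algorithm, it can force this height eventually with probability $1$.
\end{theorem}

\begin{proof}
Let $m=n-1$ and $B=\varphi^{-1}(n)$. One cup is a \emph{spare} that receives all unused water, and the other $m$ are \emph{working} cups. Writing $y_+=\max\{y,0\}$, define
\[
N(x)=\sum_{j\ge1}\frac{(B-c^{j-1}x)_+^{\,j}}{j!\,c^{\,j(j-1)/2}}\qquad(x\ge0).
\]
This function is continuous, decreases strictly from $N(0)=m$ to $N(B)=0$, and vanishes beyond $B$. Integrating term $j$ of $N(cy)$ over $y\ge x$ gives term $j+1$ of $N(x)$. Therefore
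\begin{equation}\label{eq:N}
N(x)=\int_x^B\bigl(1+N(cy)\bigr)\,dy\qquad(0\le x\le B).
\end{equation}
Define levels $0=\ell_0<\dots<\ell_m=B$ by $N(\ell_t)=m-t$. Define caps $v_j=\ell_j/c$ for $1\le j<m$, and $v_m=B$.

Given an ordering $\sigma_1,\dots,\sigma_m$ of the working cups, the adversary plays as follows. In step $t$, it raises each cup $\sigma_j$ with $j\ge t$ to height $\min\{\ell_t,v_j\}$ and reports $\ell_t$ for it. This is legal because $v_j\ge\ell_t/c$. It reports true heights for the other cups. The ordering \emph{fails} if the player flushes, in some step $t$, a cup $\sigma_j$ with $j>t$. If it does not fail, then $\sigma_m$ reaches height $B$ in step $m$.

One unit of water per step is enough. For $j<m$, the inequality $v_j\ge y$ implies $m-j\le N(cy)$. So at most $1+N(cy)$ of the caps are at least $y$. By~\eqref{eq:N}, the water needed in step $t$ is at most
\[
\int_{\ell_{t-1}}^{\ell_t}\bigl(1+N(cy)\bigr)\,dy=N(\ell_{t-1})-N(\ell_t)=1.
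\]

The estimates in step $t$ depend only on $\sigma_1,\dots,\sigma_{t-1}$ and on the player's earlier moves. Against a deterministic player, we can therefore build the ordering in advance by simulation. Let $\sigma_t$ be the cup selected in step $t$ if that is a working cup not yet listed, and any unlisted working cup otherwise. This ordering does not fail.

Against a randomized player, the adversary tries a uniformly random ordering and restarts after every failure. If cup $i$ holds $u_i$ at the start of an attempt, the adversary adds $u_i$ to its prescribed heights and estimates, which keeps the estimates legal. Conditioned on the past and on the player's coins, the preceding argument shows that some ordering does not fail. Each attempt thus succeeds with conditional probability at least $1/m!$.
\end{proof}

By Fact~\ref{fact:phi}, both bounds have the form~\eqref{eq:det}. Breaking ties at random does not help \textbf{greedy}. To see this, run the construction with any fixed ordering and a parameter $c'\in(1,c)$, and multiply the estimate of $\sigma_t$ in step $t$ by $c/c'$. The ordering then never fails against \textbf{greedy}, and the height reached tends to $\varphi^{-1}(n)$ as $c'\to c$.

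\section{Randomized Algorithms in the Cup Flushing Game}

We now remove the factor $\sqrt{\log n}$ from~\eqref{eq:det}. Throughout this section, $n$ is sufficiently large in terms of $c$, and $R=e^{\sqrt{2\ln c\,\ln n}}$.

\subsection{The Auction Algorithm}

The algorithm divides each cup into thin layers, of which $k$ consecutive ones hold \emph{bids}. Informally, a bid is the potential charged for a unit of water in that layer. Once an estimate proves that a layer is full, its potential funds a new bid $k$ layers higher. The bids compete for \emph{tickets}, each worth a $1/k$ chance of a flush. A bid pays for only one ticket at a time, so it can be of order $k$ times the potential that funds it. A winning bid is halved. In return, the chance of flushing the whole cup lets us raise all of its bids slightly, and their product is preserved.

Formally, set
\[
k=\lceil\ln n\rceil,\qquad \rho=c^{1/(k-1)},\qquad \theta_j=\frac{8k}{\ln c}\,(\rho^j-1)\quad(j\ge0).
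\]
\defn{Layer} $j\ge1$ is the height interval $(\theta_{j-1},\theta_j]$. Since $\rho-1\ge\ln\rho$, $c-1\ge\ln c$, and $8k\ge c$, every integer $a\ge0$ satisfies
\begin{equation}\label{eq:layers}
\theta_{a+1}-\theta_a\ge8\rho^a,
\qquad
\theta_{a+k}=c\,\theta_{a+1}+\frac{8k(c-1)}{\ln c}\ge c(\theta_{a+1}+1).
\end{equation}
A bid is \defn{urgent} if it is at least $kn$. Urgent bids are served deterministically, which will keep the random changes in potential bounded. The \defn{price} of a bid $q$ is
\[
P(q)=\max\{\min\{q,n\},\,q/k\}.
\]
Thus $P(q)=q$ for $q\le n$, and $P(q)=q/k$ for urgent $q$. The function $P$ is nondecreasing, with $P(q)\le q$ and $P(uq)\le uP(q)$ for $u\ge1$.

For each cup, the \textbf{auction} algorithm stores a counter $a$ and $k$ bids $q_{a+1},\dots,q_{a+k}$. Initially, and whenever the cup is flushed, its counter is set to $0$ and all its bids are set to $1$. On receiving the estimates, the algorithm proceeds as follows, breaking ties by any fixed rule.
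\begin{enumerate}
\item \textbf{Promotion.} For each cup, while its estimate exceeds $\theta_{a+k}$, replace the bid $q_{a+1}$ by the new bid $q_{a+k+1}=k\rho^aP(q_{a+1})$, and then increase $a$ by one.
\item \textbf{Urgent flush.} If some bid is urgent, flush the cup with the largest bid and end the step.
\item \textbf{Auction.} Otherwise, hold $k$ rounds. In each round, the largest bid over all cups \emph{wins}. Its cup receives a ticket, the winning bid is halved, and then all $k$ bids of that cup are multiplied by $2^{1/k}$. After the last round, draw one of the $k$ tickets uniformly at random and flush its cup.
\end{enumerate}

\begin{theorem}\label{thm:auction}
There is a bound $B=O(R)$ such that, for every $T\ge1$ and every adaptive adversary, the \textbf{auction} algorithm keeps all heights at most $B$ during the first $T$ steps with probability at least $1-Te^{-R}$.
\end{theorem}

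To define $B$, let $s$ be the least positive integer with $k^sc^{s^2/2}\ge kn$. Then $s=\lceil s^*\rceil$, where
\[
s^*\ln c+\ln k=\sqrt{2\ln c\,\ln(kn)+\ln^2k}=\ln R+o(1).
\]
In particular, $kc^s=\Theta(R)$ and $s=o(k)$. We take
\[
B=\theta_{k(s+4)}\le\frac{8k}{\ln c}\,c^{(s+4)k/(k-1)}=O(R).
\]
The first of three lemmas shows that a large counter implies a very large bid.

\begin{lemma}\label{lem:growth}
A cup whose counter is at least $k(s+3)$ has a bid of at least $knc^{3s}$.
\end{lemma}

\begin{proof}
Consider the period since the cup was last reset. Promoting a bid greater than $n$ creates an urgent bid. Promoting an urgent bid multiplies it by $\rho^a\ge1$. So if the cup holds an urgent bid at some moment of a promotion phase, it keeps one until it is flushed, and no auction is held in the meantime.

We claim that the cup holds an urgent bid when its counter reaches $ks$. This is clear if one of the first $ks$ promotions was applied to a bid greater than $n$. Otherwise, the promotion at counter $a$ multiplied the product of the cup's bids by exactly $k\rho^a$. Winning a ticket leaves this product unchanged. The geometric mean of the bids is therefore
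\[
\Bigl(\prod_{a=0}^{ks-1}k\rho^a\Bigr)^{1/k}
=k^sc^{\frac{s(ks-1)}{2(k-1)}}\ge k^sc^{s^2/2}\ge kn,
\]
which proves the claim.

Any $k$ consecutive promotions replace each of the cup's bids once. The next $3k$ promotions thus multiply the urgent bid three times, each time by at least $\rho^{ks}\ge c^s$. It cannot decrease until the cup is flushed.
\end{proof}

Let $w_j(x)$ be the length of $(\theta_{j-1},\theta_j]\cap[0,x]$, which is the amount of water in layer $j$ of a cup of height $x$. The \defn{potential} of a cup at height $x$, given its current counter and bids, is
\[
Y(x)=\sum_{j=a+1}^{a+k}\Bigl(\frac{8q_j}{k}+P(q_j)\,w_j(x)\Bigr).
\]
A cup that has just been reset has potential $8$. Let $\Phi(t)$ be the total potential at the start of step $t$. When we analyze step $t$, we first update the bids while holding the heights at $f_i(t)$. We then account for the pour, and finally for the flush.

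\begin{lemma}\label{lem:promotion}
A promotion of cup $i$ in step $t$ does not increase its potential at height $f_i(t)$.
\end{lemma}

\begin{proof}
Let $a$ be the counter before the promotion. The estimate exceeds $\theta_{a+k}$, so~\eqref{eq:layers} gives
\[
f_i(t)\ge g_i(t)-1\ge g_i'(t)/c-1>\theta_{a+1}.
\]
Layer $a+1$ is thus full at height $f_i(t)$, and the term that leaves $Y$ is at least $8\rho^aP(q_{a+1})$.

We also have $f_i(t)\le\theta_{a+k}$. Indeed, either $f_i(t)=0$, or $f_i(t)\le g_i'(t-1)$ and the promotions of step $t-1$ ensured the inequality. So layer $a+k+1$ is empty at height $f_i(t)$. The term that enters $Y$ is exactly $8q_{a+k+1}/k=8\rho^aP(q_{a+1})$.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $M=20knB$. Condition on any history up to and including the estimates of step $t$, and suppose that $g_i(t)\le B$ for all $i$. Then
\[
\E\bigl[e^{\Phi(t+1)/M}\bigr]\le e^{\Phi(t)/M}+e^5.
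\]
\end{lemma}

\begin{proof}
Let $X_i$ be the potential of cup $i$ at height $f_i(t)$ after the promotions. By Lemma~\ref{lem:promotion}, $\sum_iX_i\le\Phi(t)$.

\paragraph{Case 1: The step is an urgent flush.} Let $Q\ge kn$ be the largest bid. The pour adds at most $P(Q)=Q/k$ to the potential. The flush replaces a potential of at least $8Q/k$ by $8$. Hence $\Phi(t+1)\le\Phi(t)-7Q/k+8\le\Phi(t)$.

\paragraph{Case 2: The step is an auction.} Let $p_i$ be the fraction of the tickets won by cup $i$. Let $\pi<kn$ be the smallest winning bid, measured before it is halved. When $\pi$ wins, every bid is at most $\pi$. So every bid is at most $2\pi$ after the last round. Using the bids after the last round, let $X_i'$ and $Z_i$ be the potentials of cup $i$ at heights $f_i(t)$ and $g_i(t)$, respectively. Then
\begin{equation}\label{eq:pour}
X_i'\le Z_i,\qquad \sum_iZ_i\le\sum_iX_i'+2\pi.
\end{equation}

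Halving a winning bid lowers its cup's potential by at least $4\pi/k$. The rescaling then multiplies that potential by at most $2^{1/k}$. Cup $i$ wins $kp_i$ times, so $X_i'\le2^{p_i}X_i-4\pi p_i$. Since $2^{-p_i}\ge\max\{1/2,\,1-0.7p_i\}$, we obtain
\[
X_i\ge(1-0.7p_i)X_i'+2\pi p_i.
\]
Let $\mu=\sum_ip_iZ_i$. Summing over $i$ and using~\eqref{eq:pour} gives $\sum_iZ_i\le\Phi(t)+0.7\mu$. If $I$ is the flushed cup, then $\E[Z_I]=\mu$ and
\begin{equation}\label{eq:step}
\Phi(t+1)=\sum_iZ_i-Z_I+8\le\Phi(t)+0.7\mu-Z_I+8.
\end{equation}
All heights are at most $B$, and $B\ge8$, so
\[
Z_i\le2\pi(8+B)\le4\pi B\le M/5.
\]

If $\pi<20k$, then $\Phi(t+1)\le80knB+8\le5M$, and the lemma follows. Suppose instead that $\pi\ge20k$. A cup with a ticket ends the last round with a bid of at least $\pi/2$, namely the last of its bids to win. Its potential $Z_i$ is therefore at least $4\pi/k\ge80$. Hence $8\le0.1\mu$. We have $e^{-z}\le1-0.9z$ for $0\le z\le1/5$, so~\eqref{eq:step} yields
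\[
\E\bigl[e^{(\Phi(t+1)-\Phi(t))/M}\bigr]\le e^{0.8\mu/M}\,(1-0.9\mu/M)\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
Let $\tau$ be the first step in which some height exceeds $B$. Whether $\tau>t$ is determined before the ticket of step $t$ is drawn. We may therefore apply Lemma~\ref{lem:drift} on the event $\{\tau>t\}$, for each $t<T$. Since $\Phi(1)=8n\le M$, this gives
\[
\E\bigl[e^{\Phi(\min\{\tau,T\})/M}\bigr]\le e+(T-1)e^5\le Te^5.
\]
After the promotions of step $\tau$, some cup has $\theta_{a+k}>B=\theta_{k(s+4)}$, so its counter exceeds $k(s+3)$. By Lemma~\ref{lem:growth}, its potential at any height is at least $8nc^{3s}$. Lemma~\ref{lem:promotion} then gives
\[
\frac{\Phi(\tau)}{M}\ge\frac{8nc^{3s}}{20knB}=\Omega\Bigl(\frac{R^2}{k^4}\Bigr).
\]
This is at least $R+5$ for large $n$. By Markov's inequality, $\Pr[\tau\le T]\le Te^{-R}$.
\end{proof}

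Since $R$ grows faster than every power of $\log n$, the failure probability is $n^{-\omega(1)}$ even when $T$ is quasipolynomial.

\subsection{A Matching Lower Bound}

We use the sampling strategy of~\cite{JKL26} with shorter stages, so that a constant fraction of each sample survives.

\begin{theorem}\label{thm:rand-lower}
Against any randomized algorithm for the flushing game, an adaptive adversary can force height $\Omega(R)$ within $n$ steps with probability $1-n^{-\omega(1)}$.
\end{theorem}

\begin{proof}
As before, a spare cup receives all unused water. For $\lceil(n-1)/2\rceil$ steps, the adversary reports true heights and pours $1/(n-1)$ into each working cup that has never been flushed. This leaves $n_0\ge n/3$ \emph{active} cups with a common height $x_0\in[1/2,1]$.

Stage $j\ge0$ starts with $n_j$ active cups of height $x_j=c^jx_0$, and lasts $T_j=\lfloor n_j/5\rfloor$ steps. The adversary marks a uniformly random set of $m_j=\lfloor T_j/c^{j+1}\rfloor$ active cups. A cup ceases to be active when it is flushed. In each step, every marked active cup receives $(c-1)x_j/T_j$, which uses at most one unit in total. The adversary reports $cx_j$ for all active cups and true heights for the rest. At the end of the stage, the marked active cups have height $x_{j+1}$, and only they remain active.

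Condition on the player's coins and observations, and on which of the cups flushed so far were marked. The remaining marks then form a uniformly random subset of the active cups, of known size. So each flush hits a marked active cup with conditional probability at most $m_j/(n_j-T_j)\le m_j/(4T_j)$. The number of hits is stochastically dominated by a binomial variable of mean $m_j/4$. By the Chernoff bound, $n_{j+1}\ge m_j/2$ except with probability $e^{-m_j/12}$.

Let $r=\sqrt{2\ln n/\ln c}$, so that $c^r=R$. For a constant integer $C>0$, set
\[
J=\lfloor r\rfloor-C,\qquad K_j=\frac n3\,20^{-j}\,c^{-j(j+1)/2}.
\]
Then $\ln K_J=\frac{\ln c}{2}(r^2-J^2)-O(r)$, where the hidden constant does not depend on $C$. Since $r^2-J^2\ge Cr$, we can fix $C$ so that $K_J\ge e^r$. If $j<J$ and $n_j\ge K_j$, then
\[
m_j\ge\frac{n_j}{5c^{j+1}}-2\ge4K_{j+1}-2\ge2K_{j+1}.
\]
By induction, $n_J\ge K_J\ge1$ except with probability $J\exp(-e^r/6)=n^{-\omega(1)}$. The surviving cups have height at least $c^J/2=\Omega(R)$. Since $n_{j+1}\le n_j/5$, the number of steps is at most $n/2+n/4$.
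\end{proof}

\section{The Additive Error Regime}\label{sec:additive}

Finally, consider the game without flushing when $g_i'(t)\in[g_i(t),g_i(t)+c]$ for some $c\ge0$. The results of Section~\ref{sec:cup} replace the estimate $(c+1)\ln n\pm O(c+1)$ of~\cite{JKL26} by an exact value.

\begin{theorem}\label{thm:additive}
With additive error $c$, the optimal backlog in the cup game is exactly
\[
1+(c+1)\sum_{m=1}^{n-1}\frac1m,
\]
and \textbf{greedy} attains it. Against any randomized algorithm, an adaptive adversary comes within $\eps$ of this value in $\poly(n,1/\eps)$ steps with probability at least $1-ne^{-n}$.
\end{theorem}

\begin{proof}
For $\lambda(y)=y-c$, we have $h_{n-1}=c+1$ and $h_m=h_{m+1}+\frac{c+1}{m+1}$. Hence $h_1=(c+1)\sum_{m=1}^{n-1}1/m$. Now apply Theorems~\ref{thm:cup-upper} and~\ref{thm:cup-lower}.
\end{proof}

\end{document}
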